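\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{appendix}
\usepackage{cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\Res}{Res}
\newcommand*{\QEDB}{\hfill\ensuremath{\square}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
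\newcommand{\sH}{\mathsf{H}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}

\title{Global action-angle variables for the nonlinear Schr\"{o}dinger equation\\ on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the focusing nonlinear Schr\"{o}dinger (NLS) equation on the half-line with a rational reflection matrix of any degree. We determine the exact range of the scattering transformation and invert it on the whole phase space, with no assumption on the spectrum. On the open dense set where the action density is finite, the transformation is proved to be a real-analytic symplectic diffeomorphism onto an explicit model space. This gives canonical variables for boundary bound states, for multiple eigenvalues, and for solitons that the boundary absorbs or emits.
\end{abstract}

\section{Introduction}

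A boundary usually destroys the conservation laws of a soliton equation. Sklyanin \cite{Sklyanin1987} showed that infinitely many of them survive when the boundary condition comes from a reflection matrix $K(\lambda)$. This matrix may carry degrees of freedom of its own \cite{ACC2018}, so that the field is coupled to a finite-dimensional Hamiltonian system at the boundary. We consider such boundary conditions for the focusing NLS equation
\begin{equation}
iu_t+u_{xx}+2|u|^2u=0,\qquad x>0.
\label{nls}
\end{equation}

The solutions of these problems have been studied by B\"{a}cklund extension to the full line \cite{BT1991,DP2011,BB2012}, by the unified transform \cite{LL2021}, and through the double-row monodromy matrix \cite{Zhang2021,CCRZ2022}. Recently the scattering data of the Robin problem have also been followed under a boundary forcing \cite{ACK2026}. Besides being reflected, a soliton can stay bound to the boundary \cite{DP2011,BB2012}, and a dynamical boundary can absorb or emit it \cite{CCD2022,CCRZ2022}.

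Less is known on the Hamiltonian side. On the full line, the scattering data yield action-angle variables \cite{ZM1974,FT}. On the half-line, their Poisson brackets were computed in \cite{CCRZ2022} in the absence of discrete spectrum. Xia \cite{Xia2024} included the discrete spectrum and constructed variables of action-angle type, and this is the result closest to ours. It requires the scattering coefficient $A(\lambda)$ to have finitely many zeros, all simple and off the real and imaginary axes. It does not determine the range of the variables or prove that they are coordinates. The spectral hypothesis is also not generic. For the attractive Robin condition it fails for every initial datum (corollary \ref{cor:robin}).

In this paper we prove the following for rational reflection matrices of any degree and fields in $L^1\cap L^2(0,\infty)$.
\begin{enumerate}
\item The scattering transformation is a bijection from the whole phase space onto an explicitly described set (theorem \ref{thm:bij}), and it linearizes every smooth solution (proposition \ref{prop:time}). The function $A$ may have real zeros, multiple zeros or infinitely many zeros. For this purpose the norming constants are replaced by a single residue class modulo $A$.
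\item The data for which $A$ has no real zeros form an open dense set. The part of it where $A$ has $n$ zeros is real-analytically symplectomorphic to the product of a symplectic vector space and an explicit $2n$-dimensional manifold (theorems \ref{thm:diffeo} and \ref{thm:main}).
\item This manifold has explicit canonical coordinates at imaginary and at multiple zeros. It has elliptic points, where a bound state is created, and focus-focus points, which govern absorption and emission (proposition \ref{prop:charts}). The variables of \cite{Xia2024} are the simplest case of these coordinates.
\end{enumerate}

Several of our tools come from elsewhere. On the full line, Zhou \cite{Zhou1989,Zhou1998} treated arbitrary spectra by a different method, based on an augmented contour. Koch and Tataru \cite{KT2020} parametrized multisolitons near multiple eigenvalues by power sums and interpolating polynomials, and we use the same device. Our finite-dimensional manifolds are real forms of transverse Hilbert schemes in the sense of Atiyah and Hitchin \cite{AH1988,Bielawski2015}. The evaluation of a symplectic form by residues is in the spirit of Krichever and Phong \cite{KP1998}.

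Section 2 collects what we need about the field in the bulk. In section 3 we introduce the boundary and construct and invert the scattering transformation. Section 4 contains the computation of the symplectic form and the canonical variables. Section 5 comments on the scope of the results. The proofs of the preparatory statements are in two appendices.

\section{The NLS equation in the bulk}

We use the conventions of \cite{Xia2024}. Equation (\ref{nls}) is the compatibility condition of $\Psi_x=U\Psi$ and $\Psi_t=V\Psi$, where
\begin{equation}
U=\begin{pmatrix}-\frac{i\lambda}{2}&-\bar u\\ u&\frac{i\lambda}{2}\end{pmatrix},
\qquad
V=\begin{pmatrix}\frac{i\lambda^2}{2}-i|u|^2&\lambda\bar u+i\bar u_x\\ -\lambda u+iu_x&-\frac{i\lambda^2}{2}+i|u|^2\end{pmatrix}.
\end{equation}
The field is taken in $\cX=L^1\cap L^2(0,\infty)$, regarded as a real Banach space. We write $\delta$ for the exterior derivative on the phase space, at fixed $x$ and $\lambda$. With the convention that $\delta p\wedge\delta q$ corresponds to $\{p,q\}=1$, the canonical bracket $\{u(x),\bar u(y)\}=i\delta_0(x-y)$, where $\delta_0$ is the Dirac distribution, corresponds to
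\begin{equation}
\omega_{\cX}=\int_0^\infty\im(\delta u\wedge\delta\bar u)\,dx.
\end{equation}

For scalar, vector or matrix functions we set, entry by entry,
\[
h^*(\lambda)=\overline{h(\bar\lambda)},\qquad h^\sharp(\lambda)=\overline{h(-\bar\lambda)}.
\]
The transpose is denoted by $\top$, the standard basis of $\C^2$ by $e_1,e_2$, and
\[
\sigma_3=\diag(1,-1),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \langle v,v'\rangle=\det(v,v').
\]

Let $\cA$ be the Banach algebra of functions $h(\lambda)=\int_\R\mathsf h(s)e^{i\lambda s}ds$ with kernel $\mathsf h\in L^1\cap L^2(\R)$. Let $\cA_\pm$ be the subalgebras with kernels supported in $\pm s\geq0$, and $P_\pm$ the projections onto them. Then $\cA_+=\cA\cap H^2$, where $H^p$ is the Hardy space of the upper half-plane $\C_+$. We use two classical facts \cite{GRS}. They pass from $L^1$ to $L^1\cap L^2$ because the latter is a dense ideal of the former.
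\begin{itemize}
\item[(W1)] If $h\in\C+\cA$ and $\Phi$ is holomorphic near $h(\R\cup\{\infty\})$, then $\Phi(h)\in\C+\cA$, and $\Phi(h)$ depends analytically on $h$.
\item[(W2)] Finitely many elements of $\C+\cA_+$ with no common zero in $\overline{\C_+}\cup\{\infty\}$ generate the unit ideal.
\end{itemize}

The Jost solution $\psi=e^{i\lambda x/2}(b,a)^\top$ of $\psi_x=U\psi$ is defined by
\begin{equation}
b(x,\lambda)=\int_x^\infty e^{i\lambda(y-x)}\bar u(y)a(y,\lambda)\,dy,\qquad
a(x,\lambda)=1-\int_x^\infty u(y)b(y,\lambda)\,dy.
\label{volterra}
\end{equation}
The term of degree $j+1$ in the iteration of (\ref{volterra}) has norm at most $\|u\|_\cX\|u\|_{L^1}^j/j!$ in $\cA_+$. Hence $a-1$ and $b$ belong to $\cA_+$ and are real-analytic in $u$. For real $\lambda$ we put
\[
\tilde\psi=J\bar\psi,\qquad F=(\tilde\psi,\psi).
\]
The matrix $F$ solves $F_x=UF$ and lies in $SU(2)$.

The next two lemmas are forms of the Marchenko theory and of the expansion in squared eigenfunctions (see e.g. \cite{FT,DvdM2014,Kaup1976}). We need them for all $u\in\cX$, so we prove them in appendix A.

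\begin{lemma}\label{lem:w}
For each $u\in\cX$ there is a unique $w\in\cA_-$ such that $\hat\psi=\tilde\psi+w\psi$ lies in $e_1+\cA_+^2$ at $x=0$. The map $u\mapsto w$ is a real-analytic diffeomorphism of $\cX$ onto $\cA_-$. Moreover, $\psi|_{x=0}$ is the only vector $\psi'\in e_2+\cA_+^2$ with $J\overline{\psi'}+w\psi'\in e_1+\cA_+^2$.
\end{lemma}

\begin{lemma}\label{lem:bulk}
With $\psi$ evaluated at $x=0$,
\begin{equation}
\omega_\cX=\frac1{2\pi}\im\int_\R\langle\psi,\delta\psi\rangle\wedge\delta w\,d\lambda.
\label{bulk}
\end{equation}
\end{lemma}

In sections 3 and 4, all solutions of the linear problem are evaluated at $x=0$. Lemma \ref{lem:w} then gives the unimodular matrix
\begin{equation}
M=(\hat\psi,\psi)=FL\in I+\cA_+^{2\times2},\qquad L=\begin{pmatrix}1&0\\w&1\end{pmatrix}.
\label{M}
\end{equation}

\section{The NLS equation with a boundary}

\subsection{Boundary conditions}

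An integrable boundary is described by the equation of motion and the Poisson bracket of its reflection matrix \cite{Sklyanin1987,ACC2018}:
\begin{gather}
K_t(\lambda)=V(0,t,\lambda)K(\lambda)-K(\lambda)V(0,t,-\lambda),
\label{bc}\\
\{K_1(\lambda),K_2(\mu)\}=[r(\lambda-\mu),K_1(\lambda)K_2(\mu)]
+K_1(\lambda)r(\lambda+\mu)K_2(\mu)-K_2(\mu)r(\lambda+\mu)K_1(\lambda).
\label{refl}
\end{gather}
Here $K_1=K\otimes I$, $K_2=I\otimes K$, and $\lambda r(\lambda)$ is the permutation operator on $\C^2\otimes\C^2$.

Fix $\varepsilon=\pm1$ and a monic polynomial $f$ of degree $m\geq0$ with $f^\sharp=(-1)^mf$ and all zeros in the open lower half-plane. Put
\begin{equation}
\Delta=\varepsilon f^*/f,\qquad\text{so that}\qquad \Delta^\sharp=\Delta,\quad\Delta(\lambda)\Delta(-\lambda)=1.
\end{equation}
Let $\cO$ be the set of matrices $K=\cK/f$ such that
\begin{equation}
K(\lambda)K(-\lambda)=I,\qquad K(\lambda)\ \text{is unitary for }\lambda\in\R,\qquad\det K=\Delta,
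\label{Knorm}
\end{equation}
where $\cK$ is a polynomial matrix with leading term $\lambda^m\diag(1,\varepsilon)$ whose entries have no common zero. Each $K\in\cO$ lies in $\diag(1,\varepsilon)+\cA_+^{2\times2}$ and satisfies $K^{\sharp\top}=K$. Given the determinant, the first two conditions in (\ref{Knorm}) say that $\cK$ is fixed by the commuting involutions
\begin{equation}
(\iota\cK)(\lambda)=\varepsilon(-1)^m\adj\cK(-\lambda),\qquad \jmath\cK=\varepsilon J\cK^*J^{-1}.
\label{invol}
\end{equation}

Up to a scalar factor, this covers every rational $K$ that satisfies the first two conditions and $K(\infty)=\diag(1,\varepsilon)$, and in particular all the matrices in \cite{Xia2024}. Indeed, clear the denominators of $K$ and cancel common factors. The resulting $\cK$ is proportional, and hence equal, to $\iota\cK$ and $\jmath\cK$. So $\varepsilon\det\cK$ is even and positive on $\R$, and it can be written as $ff^*$.

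For $m=0$, equation (\ref{bc}) is the Dirichlet condition if $\varepsilon=1$ and the Neumann condition if $\varepsilon=-1$.

{\bf Example 1: Robin boundary condition.} For $\varepsilon=-1$ and $f=\lambda+i|\beta|$, the set $\cO$ consists of the two points $K_{\pm\beta}$, where
\begin{equation}
K_\beta=\frac{1}{\lambda+i|\beta|}\diag(\lambda-i\beta,\,-\lambda-i\beta).
\label{robin}
\end{equation}
The matrix $K_\beta$ gives $u_x+\beta u=0$ at $x=0$. The boundary is attractive for $\beta>0$.

{\bf Example 2: A dynamical boundary.} For $\varepsilon=1$ and $f=(\lambda+i\beta)^2-\alpha^2$ with $\alpha,\beta>0$, the set $\cO$ is the sphere
\[
\cK=(\lambda^2-\alpha^2-\beta^2)I+2i\lambda\begin{pmatrix}-\Omega&\bar v\\ v&\Omega\end{pmatrix},\qquad\Omega^2+|v|^2=\beta^2.
\]
Equation (\ref{bc}) gives $v=u$ and $iu_t-2\Omega u_x-(\alpha^2+\beta^2)u+2|u|^2u=0$ at $x=0$. This is the condition of \cite{Zambon2014}.

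\medskip
One construction will describe both the boundary and the discrete spectrum. Let $D$ be holomorphic in a domain $G\subset\C$, with finitely many zeros. Let $\cV_n(D)$ be the set of triples of polynomials $(Q,X,Y)$ such that
\begin{itemize}
\item $Q$ is monic of degree $n$ with all zeros in $G$, and $\deg X,\deg Y<n$;
\item $Z=(XY+D)/Q$ is holomorphic in $G$, and $Q,X,Y,Z$ have no common zero.
\end{itemize}
We call a point \emph{generic} if the zeros $\lambda_j$ of $Q$ are simple and $D(\lambda_j)\neq0$. Near a zero of $Q$, let $\tau$ denote any one of the forms
\begin{equation}
\frac{\delta X\wedge\delta Q}{X},\qquad\frac{\delta Q\wedge\delta Y}{Y},\qquad\frac{\delta X\wedge\delta Y}{Z}
\label{tau}
\end{equation}
whose denominator does not vanish there.

\begin{lemma}\label{lem:V}
The set $\cV_n(D)$ is a complex manifold of dimension $2n$, and $\varpi=\sum_{Q=0}\Res(\tau/Q)$ is a well-defined holomorphic symplectic form on it. The generic points are dense. Near such a point, $\lambda_j$ and $X(\lambda_j)$ are coordinates and
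\begin{equation}
\varpi=\sum_{j=1}^n\delta\lambda_j\wedge\delta\ln X(\lambda_j)=-\sum_{j=1}^n\delta\lambda_j\wedge\delta\ln Y(\lambda_j).
\label{varpi}
\end{equation}
\end{lemma}

Writing $\cK=\left(\begin{smallmatrix}Q&Y\\X&Z\end{smallmatrix}\right)$ embeds $\cO$ in $\cV_m(\varepsilon ff^*)$, with $G=\C$.

\begin{proposition}\label{prop:O}
The set $\cO$ is a real-analytic submanifold of $\cV_m(\varepsilon ff^*)$. The form $\omega_\cO=\frac12\varpi|_\cO$ is real and symplectic, and its Poisson bracket is (\ref{refl}).
\end{proposition}

Both statements are proved in appendix B. The phase space of the boundary problem is
\begin{equation}
\cM=\cX\times\cO,\qquad\omega=\omega_\cX+\omega_\cO.
\end{equation}
In $\cM$ the field and the reflection matrix are independent. A relation such as $v=u|_{x=0}$ in example 2 is part of the equation of motion (\ref{bc}).

\subsection{The scattering transformation and its inverse}

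\subsubsection{Scattering data}

The double-row monodromy matrix is $\Gamma(\lambda)=F(\lambda)^{-1}K(\lambda)F(-\lambda)$, $\lambda\in\R$. Since $F(-\lambda)^{-1}=F^{\sharp\top}(\lambda)$, we have $K=F\Gamma F^{\sharp\top}$. The matrix $\Gamma$ is unitary, $\det\Gamma=\Delta$ and $\Gamma^{\sharp\top}=\Gamma$. Therefore
\begin{equation}
\Gamma=\begin{pmatrix}A&B^\sharp\\B&\Delta\bar A\end{pmatrix},\qquad A^\sharp=A,\qquad B^\sharp=-\Delta\bar B.
\label{Gamma}
\end{equation}
The functions $A$ and $B$ are those of \cite{Xia2024}. Using $M$ in place of $F$, we obtain a second factorization, in which every factor is holomorphic in $\C_+$:
\begin{equation}
K=M\Gamma_+M^{\sharp\top},\qquad
\Gamma_+=\begin{pmatrix}A&\gamma^\sharp\\ \gamma&Z\end{pmatrix}\in\diag(1,\varepsilon)+\cA_+^{2\times2}.
\label{Gammaplus}
\end{equation}
The two are related by $\Gamma=L\Gamma_+L^{\sharp\top}$, so that $B=\gamma+Aw$. The first column of $K(\lambda)F(-\lambda)=F\Gamma$ is
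\begin{equation}
\chi=KJ\psi^\sharp=A\tilde\psi+B\psi=A\hat\psi+\gamma\psi.
\label{chi}
\end{equation}
At a zero $\lambda_j\in\C_+$ of $A$ this reads $\chi=\gamma\psi$. Thus $\gamma(\lambda_j)$ is the usual norming constant.

We define the \emph{scattering data} of $(u,K)$ to be
\begin{equation}
A\in1+\cA_+,\qquad B\in\cA,\qquad[\gamma]\in\cA_+/A\cA_+.
\label{data}
\end{equation}

\begin{theorem}\label{thm:bij}
The map $(u,K)\mapsto(A,B,[\gamma])$ is a bijection from $\cM$ onto the set of all triples (\ref{data}) such that
\begin{itemize}
\item[(i)] $|A|^2+|B|^2=1$, $A^\sharp=A$ and $B(\lambda)=-\Delta(\lambda)B(-\lambda)$ on $\R$;
\item[(ii)] $B-\gamma\in A\cA$;
\item[(iii)] $Z=(\gamma\gamma^\sharp+\Delta)/A$ lies in $\varepsilon+\cA_+$, and $A,\gamma,\gamma^\sharp,Z$ have no common zero in $\C_+$.
\end{itemize}
The inverse is given by lemma \ref{lem:w} and the formulae
\begin{equation}
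w=P_-\Big(\frac{B-\gamma}{A}\Big),\qquad K=F\Gamma F^{\sharp\top}.
\label{inverse}
\end{equation}
\end{theorem}
{\bf Proof} Replacing $\gamma$ by $\gamma+Ah$, $h\in\cA_+$, multiplies $\Gamma_+$ on both sides by triangular unimodular matrices in $I+\cA_+^{2\times2}$. So the conditions depend only on $[\gamma]$. They are necessary by (\ref{Gamma}) and (\ref{Gammaplus}). Since $A\neq0$ almost everywhere on $\R$, the formulae (\ref{inverse}) hold, and the map is injective.

Conversely, let a triple satisfy (i)--(iii). By (ii) we can choose the representative $\gamma$ so that $w=(B-\gamma)/A$ lies in $\cA_-$. Lemma \ref{lem:w} gives $u$, $F$ and $M$. Define $\Gamma_+$ and $K$ by (\ref{Gammaplus}). Then
\[
K\in\diag(1,\varepsilon)+\cA_+^{2\times2},\qquad\det K=\Delta,\qquad K^{\sharp\top}=K.
\]
The matrix $L\Gamma_+L^{\sharp\top}$ has first column $(A,B)^\top$, first row $(A,B^\sharp)$ and determinant $\Delta$. By (i) it is the unitary matrix (\ref{Gamma}). Hence $K=F\Gamma F^{\sharp\top}$ is unitary on $\R$, and $K^{\sharp\top}=K$ becomes $K(\lambda)K(-\lambda)=I$.

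It remains to show that $fK$ is a polynomial. Unitarity gives
\[
fK=\varepsilon f^*\adj K^{*\top}\quad\text{on }\R.
\]
The left side is holomorphic above the real axis, the right side is holomorphic below it, and both are continuous up to it. So $\cK=fK$ is entire, and $\lambda^{-m}\cK\to\diag(1,\varepsilon)$ at infinity. By Liouville's theorem it is a polynomial with the required leading term. It does not vanish in $\C_+$ by (iii), on $\R$ by unitarity, or in the lower half-plane by the last display. Thus $K\in\cO$, and $(u,K)$ has the given data.
\QEDB

\subsubsection{Data without real zeros}

Let $\cM_n\subset\cM$ be the set on which $A$ has no real zeros and has $n$ zeros $\lambda_1,\dots,\lambda_n$ in $\C_+$, counted with multiplicity. It is open by Rouch\'{e}'s theorem. Since $A\to1$ at infinity, every point at which $A$ has no real zeros belongs to some $\cM_n$.

\begin{proposition}\label{prop:dense}
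The union of the sets $\cM_n$ is dense in $\cM$.
\end{proposition}
{\bf Proof} It suffices to approximate $(u,K)$ when $u$ has compact support, so that $\psi$ is smooth in $\lambda$. For small $c=(c_1,c_2)\in\C^2\times\C^2$ put
\[
\psi_c=\psi+\frac{c_1}{\lambda+i}+\frac{c_2}{(\lambda+i)^2},\qquad g_c=\exp\big(-P_+\ln|\psi_c|^2\big).
\]
The vector $g_c\psi_c\in e_2+\cA_+^2$ has unit length on $\R$ and no zeros in $\overline{\C_+}$. Step 1 of appendix A assigns to it a function $w_c\in\cA_-$, and $w_c\to w$ as $c\to0$. By lemma \ref{lem:w}, $g_c\psi_c$ is the Jost vector of a field $u_c$, and $u_c\to u$. By (\ref{chi}), the function $A$ of $(u_c,K)$ is $g_cg_c^\sharp A_c$, where $A_c=\langle KJ\psi_c^\sharp,\psi_c\rangle$.

For real $\lambda\neq0$ the map $c\mapsto(\psi_c(\lambda),\psi_c(-\lambda))$ is an affine isomorphism. Varying $\psi_c(\lambda)$ alone shows that $c\mapsto A_c(\lambda)\in\C$ is a submersion. The zeros of $A_c(\lambda)$ with $\lambda\in\R\setminus\{0\}$ therefore form a manifold of real dimension $7$ in the variables $(c,\lambda)$. Its projection to $\C^4$ is a null set. Also, $A_c(0)$ is a nondegenerate Hermitian form in $\psi_c(0)$, so it vanishes only for $c$ in a null set. Hence $A_c$ has no real zeros for almost every small $c$.
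\QEDB

For the Robin problem, a density result of this kind is also given in \cite{ACK2026}.

On $\cM_n$ we have $|B|<1$, and we replace $B$ by
\begin{equation}
z=B\Big(\frac{\rho}{|B|^2}\Big)^{1/2},\qquad\rho=|z|^2=-\frac1{2\pi}\ln(1-|B|^2).
\label{z}
\end{equation}
The function $z$ belongs to the symplectic vector space
\[
\cZ=\{z\in\cA:\ z(\lambda)=-\Delta(\lambda)z(-\lambda)\},\qquad\omega_\cZ=\int_0^\infty\im(\delta z\wedge\delta\bar z)\,d\lambda.
\]

For the discrete data we take $G=\C_+$ and let $\cW_n$ be the fixed set in $\cV_n(\Delta)$ of the antiholomorphic involution $(Q,X,Y)\mapsto((-1)^nQ^\sharp,Y^\sharp,X^\sharp)$. Thus a point of $\cW_n$ is a pair $(Q,\gamma\bmod Q)$ with
\begin{equation}
Q^\sharp=(-1)^nQ,\qquad\gamma\gamma^\sharp\equiv-\Delta\pmod Q,
\label{W}
\end{equation}
subject to the condition on common zeros. That condition is automatic when the zeros of $f$ are simple.

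By (\ref{varpi}), the involution takes $\varpi$ to $\bar\varpi$. So $\cW_n$, unless it is empty, is a real-analytic manifold of dimension $2n$ on which $\varpi$ is real and symplectic. The non-generic points of $\cV_n(\Delta)$ form the zero set of a holomorphic function, and this set has empty interior. It cannot contain an open part of the maximal totally real submanifold $\cW_n$. Hence generic points are dense in $\cW_n$ as well.

\begin{theorem}\label{thm:diffeo}
Let $Q=\prod_{j=1}^n(\lambda-\lambda_j)$. For every $n\geq0$, the map
\[
S_n:\cM_n\to\cZ\times\cW_n,\qquad(u,K)\mapsto(z;\,Q,\gamma\bmod Q),
\]
is a real-analytic diffeomorphism.
\end{theorem}
{\bf Proof} The inverse of (\ref{z}) is $B=z\big((1-e^{-2\pi|z|^2})/|z|^2\big)^{1/2}$. By (W1), the map $B\mapsto z$ is a real-analytic diffeomorphism of $\{B\in\cZ:|B|<1\}$ onto $\cZ$. On $\cM_n$ we have
\begin{equation}
A=\frac{Q}{Q^*}\exp\big(-2\pi P_+\rho\big).
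\label{trace}
\end{equation}
Indeed, the quotient of the two sides is holomorphic and zero-free in $\C_+$, has modulus one on $\R$, and tends to $1$ at infinity. Conversely, for any $z\in\cZ$ and any $Q$ as in (\ref{W}), formula (\ref{trace}) defines a function $A$ satisfying (i).

Such an $A$ is invertible in $\C+\cA$, so (ii) holds automatically. Since $\cA_+=\cA\cap H^2$, the ideal $A\cA_+$ consists of the $h\in\cA_+$ for which $h/Q$ is holomorphic in $\C_+$. Every class modulo $Q$ has a unique representative $p(\lambda)/(\lambda+i)^n$ with $p$ a polynomial of degree less than $n$. Thus $\cA_+/A\cA_+=\C[\lambda]/(Q)$, and (iii) says exactly that $(Q,\gamma\bmod Q)\in\cW_n$. By theorem \ref{thm:bij}, $S_n$ is bijective.

The functions $A,B,\gamma$ are real-analytic in $(u,K)$. The power sums of the $\lambda_j$ and the remainder of $\gamma$ modulo $Q$ are given by contour integrals, so $S_n$ is real-analytic. The inverse is real-analytic by (\ref{trace}), (\ref{inverse}) and lemma \ref{lem:w}, applied with the representative $p/(\lambda+i)^n$.
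\QEDB

\subsubsection{Time evolution}

By a \emph{smooth solution} we mean a $C^1$ curve $t\mapsto(u,K)$ in $\mathcal S([0,\infty))\times\cO$ that satisfies (\ref{nls}) and (\ref{bc}). For a Schwartz field the kernels of $a-1$ and $b$ are Schwartz functions on $[0,\infty)$, and so is the kernel of $A-1$. Integration by parts gives
\[
\ell=\lambda(1-A)\in\C+\cA_+.
\]
This is a bounded function that agrees with $\lambda$ modulo $A$.

\begin{proposition}\label{prop:time}
Along every smooth solution,
\begin{equation}
A(t)=A(0),\qquad B(t)=e^{-i\lambda^2t}B(0),\qquad[\gamma(t)]=[e^{-i\ell^2t}\gamma(0)].
\end{equation}
In particular, on $\cM_n$ the polynomial $Q$ is constant and
\begin{equation}
z(t)=e^{-i\lambda^2t}z(0),\qquad\gamma(t)\equiv e^{-i\lambda^2t}\gamma(0)\pmod Q.
\label{flow}
\end{equation}
\end{proposition}
{\bf Proof} The Jost matrix obeys $F_t=VF-\frac{i\lambda^2}{2}F\sigma_3$ \cite{FT}. As in \cite{Xia2024}, this and (\ref{bc}) give $\Gamma_t=\frac{i\lambda^2}{2}[\sigma_3,\Gamma]$, which is the claim for $A$ and $B$.

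By (\ref{M}), the function $c=w_t+i\lambda^2w$ is the $(21)$-entry of $M^{-1}(M_t-VM)$. So $c\in(\lambda+i)^2H^\infty$. From $\gamma=B-Aw$ we get $\gamma_t+i\lambda^2\gamma=-Ac$. Since $\lambda^2-\ell^2=\lambda^2A(2-A)$, it follows that $\gamma_t+i\ell^2\gamma=Ah$ with
\[
h=-c-i\lambda^2(2-A)\gamma=(2-A)B_t-w_t-i\ell^2w.
\]
The second expression shows that $h$ is a continuous function of $t$ with values in $\cA$. The first shows that $h\in(\lambda+i)^2H^\infty$. Hence $h\in H^2$, that is, $h\in\cA_+$. Therefore
\[
e^{i\ell^2t}\gamma(t)-\gamma(0)=A\int_0^te^{i\ell^2t'}h(t')\,dt'\in A\cA_+.
\]
\QEDB

\subsection{Conserved quantities}

For a smooth solution in $\cM_n$ we have $\lambda^2B=iB_t\in L^2$. Expanding (\ref{trace}) as $\lambda\to i\infty$ gives $\ln A=I_1(i\lambda)^{-1}+I_3(i\lambda)^{-3}+o(\lambda^{-3})$, where
\begin{equation}
\frac{I_1}{2}=\int_0^\infty\rho\,d\lambda+\sum_{j=1}^n\im\lambda_j,\qquad
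H\equiv-\frac{I_3}{2}=\int_0^\infty\lambda^2\rho\,d\lambda+\frac13\sum_{j=1}^n\im\lambda_j^3.
\label{H}
\end{equation}
The Hamiltonian $H$ is defined as in \cite{Xia2024}. The sums run over all zeros, so a pair $\lambda_j,-\bar\lambda_j$ contributes two terms and a simple imaginary zero contributes one.

\section{Hamiltonian formulation}

\subsection{Symplectic structure on the scattering data}

We first write the boundary form as a sum of residues. For a matrix $C=\left(\begin{smallmatrix}Q&Y\\X&Z\end{smallmatrix}\right)$ with fixed determinant $D$, set
\begin{equation}
\Lambda(C)=\frac{Q^2}{D}\,\delta\Big(\frac YQ\Big)\wedge\delta\Big(\frac XQ\Big)
=\frac1D\Big(\delta Y\wedge\delta X-\frac{\delta Q}{Q}\wedge(Y\delta X-X\delta Y)\Big).
\label{Lambda}
\end{equation}
Suppose that $C$ is holomorphic near a zero of $Q$ at which $D\neq0$. The identities $X\delta Y=\delta(QZ)-Y\delta X$ and $-XY=D-QZ$ then give
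\begin{equation}
\Lambda(C)=2\,\frac{\delta Q}{Q}\wedge\frac{\delta X}{X}+\text{holomorphic terms}.
\label{Lambdapole}
\end{equation}

Now let $D=\varepsilon ff^*$, $\cK\in\cV_m(D)$ and $\kappa=\delta\cK\,\cK^{-1}$. We call a matrix $N(\lambda)$ \emph{adapted} at a zero $c$ of $D$ if it is holomorphic and unimodular near $c$, and its first column is $\cK v$ with $v$ holomorphic near $c$. Here $N$ and $v$ may depend smoothly on $\cK$ and on further variables, such as $u$. Adapted matrices exist locally because $\cK(c)\neq0$.

\begin{lemma}\label{lem:res}
The two-form $\Theta_c=\Res_{\lambda=c}\tr(\kappa\wedge\delta N\,N^{-1})$ is the same for all $N$ adapted at $c$. On $\cO$,
\begin{equation}
\omega_\cO=\frac12\re\sum_{\im c>0}\Theta_c.
\end{equation}
\end{lemma}
{\bf Proof} The second row of $N^{-1}\cK$ is the linear form $\langle\cK v,\cK\,\cdot\,\rangle=D\langle v,\cdot\,\rangle$. Hence $\cK=N\diag(1,D)N_1$ with $N_1$ holomorphic and unimodular. It follows that only the $(12)$-entry of $N^{-1}\kappa N$ can be singular at $c$, and that it becomes holomorphic on multiplication by $D$.

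If $N'=Ng$ is also adapted, then $g_{21}=\langle\cK v,\cK v'\rangle$ is divisible by $D$, and so is $(\delta g\,g^{-1})_{21}$. The two traces differ by $\tr(N^{-1}\kappa N\wedge\delta g\,g^{-1})$, which is therefore holomorphic at $c$. This proves the first claim.

At a generic point of $\cV_m(D)$, the matrix $N=\left(\begin{smallmatrix}1&0\\X/Q&1\end{smallmatrix}\right)$ is adapted at every $c$, and $\tr(\kappa\wedge\delta N\,N^{-1})=\Lambda(\cK)$. This is a rational function of order $O(\lambda^{-2})$ at infinity. By (\ref{Lambdapole}), its residues at the zeros of $Q$ add up to $-2\varpi$. So $\sum_c\Theta_c=2\varpi$ at generic points, and by density on all of $\cV_m(D)$.

On $\cO$ we have $\cK=\varepsilon J\cK^*J^{-1}$. If $N$ is adapted at $c$, then $JN^*$ is adapted at $\bar c$, and hence $\Theta_{\bar c}=\overline{\Theta_c}$. Thus $\re\sum_{\im c>0}\Theta_c=\varpi=2\omega_\cO$.
\QEDB

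Next we introduce three one-forms on $\cM$ with values in $\cA_+$:
\[
\xi=\langle\psi,\delta\psi\rangle,\qquad\eta=\langle\chi,\delta\chi\rangle,\qquad\zeta=\langle\chi,\delta\psi\rangle.
\]
From (\ref{chi}) and $K^\sharp=K^\top$ we get $\chi^\sharp=K^\top J\psi=\Delta JK^{-1}\psi$. Therefore
\begin{equation}
\Delta^{-1}\eta^\sharp=\xi-\langle\psi,\kappa\psi\rangle.
\label{etasharp}
\end{equation}

\begin{lemma}\label{lem:point}
At every real $\lambda$ with $A(\lambda)\neq0$,
\begin{equation}
\im\Big(\xi\wedge\delta\frac BA+\eta\wedge\delta\frac{\bar B}{A}+2\zeta\wedge\frac{\delta A}{A^2}\Big)=2\pi\im(\delta z\wedge\delta\bar z).
\label{point}
\end{equation}
\end{lemma}
{\bf Proof} Since $F\in SU(2)$, there is a real one-form $\nu$ such that $\delta\psi=i\nu\psi-\xi\tilde\psi$ and $\delta\tilde\psi=-i\nu\tilde\psi+\bar\xi\psi$. Inserting $\chi=A\tilde\psi+B\psi$ gives
\[
\eta=A^2\,\delta\frac BA+2iAB\nu+A^2\bar\xi+B^2\xi,\qquad\zeta=iA\nu+B\xi.
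\]
The expression in parentheses in (\ref{point}) is thus
\begin{equation}
A^2\,\delta\frac BA\wedge\delta\frac{\bar B}A
+2i\nu\wedge(B\delta\bar B+\bar A\delta A)
+\bar\xi\wedge(A\delta\bar B-\bar B\delta A)
+\xi\wedge\frac{\delta B+B(B\delta\bar B+\bar A\delta A)}{A}.
\label{four}
\end{equation}
Differentiating $|A|^2+|B|^2=1$ gives $B\delta\bar B+\bar A\delta A=-(\bar B\delta B+A\delta\bar A)$. So the second term of (\ref{four}) is real. The same identity turns the fourth term into $\xi\wedge(\bar A\delta B-B\delta\bar A)$, which is the conjugate of the third. The first term equals
\[
\delta B\wedge\delta\bar B-\frac{\delta A}{A}\wedge(B\delta\bar B-\bar B\delta B).
\]
Since $\re(\delta A/A)=-(B\delta\bar B+\bar B\delta B)/(2|A|^2)$, its imaginary part is $\im(\delta B\wedge\delta\bar B)/|A|^2$. By (\ref{z}) this is the right side of (\ref{point}).
\QEDB

\begin{theorem}\label{thm:main}
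For every $n\geq0$, the diffeomorphism $S_n:\cM_n\to\cZ\times\cW_n$ is symplectic:
\begin{equation}
\omega_\cX+\omega_\cO=\omega_\cZ+\varpi.
\label{main}
\end{equation}
\end{theorem}
{\bf Proof} By theorem \ref{thm:diffeo} and continuity, it suffices to prove (\ref{main}) over the generic points of $\cW_n$. So we assume that the zeros of $A$ are simple and are not zeros of $\Delta$. Then $\gamma$ does not vanish at them.

\emph{Reduction to residues.} Let
\[
N=\Big(\frac\chi A,\psi\Big)=F\begin{pmatrix}1&0\\B/A&1\end{pmatrix}=M\begin{pmatrix}1&0\\\gamma/A&1\end{pmatrix}.
\]
The two factorizations give
\begin{equation}
\begin{split}
\tr(\kappa\wedge\delta N\,N^{-1})&=\tr(\kappa\wedge\delta F\,F^{-1})-\langle\psi,\kappa\psi\rangle\wedge\delta\frac BA\\
&=\tr(\kappa\wedge\delta M\,M^{-1})-\langle\psi,\kappa\psi\rangle\wedge\delta\frac\gamma A.
\end{split}
\label{twoN}
\end{equation}
On $\R$ both $\kappa$ and $\delta F\,F^{-1}$ are anti-Hermitian, so $\tr(\kappa\wedge\delta F\,F^{-1})$ is real. We also have $\im\int_\R h^\sharp=-\im\int_\R h$ and $(\bar B)^\sharp=-B/\Delta$. With (\ref{etasharp}) and the first line of (\ref{twoN}), these facts give
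\[
\im\int_\R\eta\wedge\delta\frac{\bar B}A\,d\lambda
=\im\int_\R\frac{\eta^\sharp}{\Delta}\wedge\delta\frac BA\,d\lambda
=\im\int_\R\Big(\xi\wedge\delta\frac BA+\tr(\kappa\wedge\delta N\,N^{-1})\Big)d\lambda.
\]
Now integrate (\ref{point}) over $\R$. Its right side is even in $\lambda$. Using $B/A=w+\gamma/A$ and lemma \ref{lem:bulk}, we find
\[
4\pi\omega_\cZ=4\pi\omega_\cX+\im\int_\R\cH\,d\lambda,\qquad
\cH=2\xi\wedge\delta\frac\gamma A+2\zeta\wedge\frac{\delta A}{A^2}+\tr(\kappa\wedge\delta N\,N^{-1}).
\]
Each term of $\cH$ is a product of two elements of $\cA_+$ and a bounded holomorphic function, divided by powers of $A$ and $\Delta$. So $\cH$ times a finite Blaschke product lies in $H^1$, and the residue theorem applies in $\C_+$:
\begin{equation}
\omega_\cZ=\omega_\cX+\frac12\re\sum_{\C_+}\Res\cH.
\label{reduction}
\end{equation}

\emph{Zeros of $\Delta$.} Only the last term of $\cH$ is singular at such a point. The matrix $N$ is adapted there, with $v=J\psi^\sharp/(fA)$. By lemma \ref{lem:res}, these points contribute $\omega_\cO$ to (\ref{reduction}).

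\emph{Zeros of $A$.} By (\ref{etasharp}) and the second line of (\ref{twoN}), near these points
\[
\cH=\xi\wedge\delta\frac\gamma A+\frac{\eta^\sharp}{\Delta}\wedge\delta\frac\gamma A+2\zeta\wedge\frac{\delta A}{A^2}+\text{holomorphic terms}.
\]
The zero set of $A$ is invariant under $\lambda\mapsto-\bar\lambda$, so $\re\sum\Res h=-\re\sum\Res h^\sharp$ on it. We may therefore replace the second term by $-\eta\wedge\delta\big(\gamma^\sharp/(\Delta A)\big)$. Since
\[
-\frac{\gamma^\sharp}{\Delta A}=\frac1{\gamma A}-\frac{Z}{\gamma\Delta},
\]
we may replace $\cH$ by
\[
\cH'=\xi\wedge\delta\frac\gamma A+\eta\wedge\delta\frac1{\gamma A}+2\zeta\wedge\frac{\delta A}{A^2}.
\]
Put $s=A/\gamma$, $\alpha=\delta A/A$, $\vartheta=\delta\gamma/\gamma$ and $\hat\nu=\langle\hat\psi,\delta\psi\rangle=\langle\psi,\delta\hat\psi\rangle$. From $\chi=\gamma(\psi+s\hat\psi)$ we get
\[
\eta=\gamma^2\big(\xi+2s\hat\nu-s(\alpha-\vartheta)+s^2\langle\hat\psi,\delta\hat\psi\rangle\big),\qquad\zeta=\gamma(\xi+s\hat\nu).
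\]
Moreover $\delta(\gamma/A)=(\vartheta-\alpha)/s$ and $\gamma^2\delta\big(1/(\gamma A)\big)=-(\vartheta+\alpha)/s$. The terms containing $\xi$ cancel, and
\[
\cH'=2\alpha\wedge\vartheta-2\hat\nu\wedge\vartheta-s\langle\hat\psi,\delta\hat\psi\rangle\wedge(\alpha+\vartheta).
\]
Only the first term has a pole at $\lambda_j$, and its residue is $-2\,\delta\lambda_j\wedge\delta\ln\gamma(\lambda_j)$. By (\ref{varpi}), the zeros of $A$ contribute $-\varpi$ to (\ref{reduction}).

Altogether $\omega_\cZ=\omega_\cX+\omega_\cO-\varpi$, which is (\ref{main}).
\QEDB

At a real zero of $A$ the density $\rho$ is infinite. The sum on the right of (\ref{main}) nevertheless has an expression that stays regular there.

\begin{corollary}\label{cor:real}
At every point of $\cM$ where $A$ and $\Delta$ have no common zero,
\begin{equation}
\omega=\frac1{4\pi}\im\int_\R\frac{\delta w^\sharp\wedge(A\delta B-B\delta A)+(A\delta\gamma^\sharp-\gamma^\sharp\delta A)\wedge\delta w}{\Delta}\,d\lambda
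+\frac12\re\sum_{\Delta=0}\Res\Lambda(\Gamma_+),
\end{equation}
where $w=(B-\gamma)/A$.
\end{corollary}
{\bf Proof} Suppose first that the point lies in some $\cM_n$. The form $\Lambda(\Gamma)$ is the first term of (\ref{four}), so $\omega_\cZ=\frac1{4\pi}\im\int_\R\Lambda(\Gamma)\,d\lambda$. The residue theorem and (\ref{Lambdapole}) give
\[
\frac1{4\pi}\im\int_\R\Lambda(\Gamma_+)\,d\lambda=-\varpi+\frac12\re\sum_{\Delta=0}\Res\Lambda(\Gamma_+).
\]
The integrand in the statement is $\Lambda(\Gamma)-\Lambda(\Gamma_+)$, so the formula follows from (\ref{main}). Both of its sides are continuous on the stated open set, and proposition \ref{prop:dense} completes the proof.
\QEDB

\subsection{Variables of action-angle type}

For the continuous spectrum, write $z=\sqrt\rho\,e^{-i\phi}$. Then $\im(\delta z\wedge\delta\bar z)=\delta\rho\wedge\delta\phi$ wherever $B\neq0$. The pairs $\rho(\lambda)$ and $\phi(\lambda)=-\arg B(\lambda)$, $\lambda>0$, are those of \cite{Xia2024}. The Cartesian variable $z$ is also regular where $B$ vanishes.

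For the discrete spectrum, fix a point of $\cW_n$ and a zero $c$ of $Q$ of multiplicity $d$. At nearby points, $c$ splits into zeros $\lambda_1,\dots,\lambda_d$, and we put $Q_c=\prod_{j=1}^d(\lambda-\lambda_j)$.

\begin{proposition}\label{prop:charts}
Near the given point, $\cW_n$ is a symplectic product with one factor for each set $\{c,-\bar c\}$ of zeros. The factors have the following real-analytic coordinates.
\begin{itemize}
\item[(a)] \emph{Reflected solitons.} If $\re c\neq0$ and $\gamma(c)\neq0$, define real variables for $1\leq l\leq d$ by
\[
p_l+i\varrho_l=\frac2l\sum_{j=1}^d\lambda_j^l,\qquad\ln\gamma\equiv\sum_{l=1}^d(q_l-i\varphi_l)\lambda^{l-1}\pmod{Q_c}.
\]
The form is $\sum_l(\delta p_l\wedge\delta q_l+\delta\varrho_l\wedge\delta\varphi_l)$.

\item[(b)] \emph{Bound states.} If $\re c=0$ and $\gamma(c)\neq0$, then $\Delta(c)<0$. Define real variables for $1\leq l\leq d$ by
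\[
\mathcal I_l=\frac1l\sum_{j=1}^d(-i\lambda_j)^l,\qquad i\ln\frac{\gamma}{\sqrt{-\Delta}}\equiv\sum_{l=1}^d\theta_l(-i\lambda)^{l-1}\pmod{Q_c}.
\]
The form is $\sum_l\delta\mathcal I_l\wedge\delta\theta_l$.

\item[(c)] \emph{Focus-focus points.} If $\re c\neq0$, $\gamma(c)=\gamma(-\bar c)=0$ and $\Delta'(c)\neq0$, then $d=1$. Define
\[
\sx=\gamma(\lambda_1),\qquad\sy=-\frac{\lambda_1-c}{\Delta(\lambda_1)}\,\gamma^\sharp(\lambda_1).
\]
Then $\lambda_1=c+\sx\sy$, and the form is $2\re(\delta\sy\wedge\delta\sx)$.

\item[(d)] \emph{Elliptic points.} If $\re c=0$, $\gamma(c)=0$ and $\Delta'(c)\neq0$, then $d=1$. Write $-\Delta(iy)=\pm(y-\im c)g(y)^2$ with $g>0$, and define $z_0=\gamma(\lambda_1)/g(\im\lambda_1)$. Then $\lambda_1=c\pm i|z_0|^2$, and the form is $\pm\im(\delta z_0\wedge\delta\bar z_0)$.
\end{itemize}
If the zeros of $f$ are simple, these cases cover every point of $\cW_n$, up to exchanging $c$ and $-\bar c$.
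\end{proposition}
{\bf Proof} By the Chinese remainder theorem, $\cV_n(\Delta)$ is locally the product of the manifolds $\cV_d(\Delta)$ attached to the distinct zeros, and $\varpi$ is the sum of their forms. The involution exchanges the factors at $c$ and $-\bar c$. A pair off the imaginary axis therefore contributes an open part of $\cV_d(\Delta)$ with the form $2\re\varpi$. An imaginary zero contributes an open part of $\cW_d$ with the form $\varpi$. In each case it suffices to compute the form at generic points.

In case (a), $Q_c$ and $\gamma\bmod Q_c$ are free, and they determine $\gamma^\sharp\equiv-\Delta/\gamma$. The first $d$ power sums are coordinates for $Q_c$. If $\ln\gamma\equiv\sum_lg_l\lambda^{l-1}$, then
\begin{equation}
\sum_j\delta\lambda_j\wedge\delta\ln\gamma(\lambda_j)=\sum_{j,l}\lambda_j^{l-1}\delta\lambda_j\wedge\delta g_l=\sum_l\delta\Big(\frac1l\sum_j\lambda_j^l\Big)\wedge\delta g_l.
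\label{power}
\end{equation}
Twice the real part is the stated form.

In case (b), $-\Delta(c)=|\gamma(c)|^2>0$. The first condition in (\ref{W}) says that the $\mathcal I_l$ are real. The second says that $i\ln(\gamma/\sqrt{-\Delta})$ is $\sharp$-invariant modulo $Q_c$, that is, that the $\theta_l$ are real. The form follows from (\ref{power}), because $\delta\lambda_j\wedge\delta\ln\Delta(\lambda_j)=0$.

In all remaining cases $\gamma(c)=\gamma^\sharp(c)=0$, so $QZ=\Delta+O((\lambda-c)^2)$ and $\Delta(c)=0$. If $\Delta'(c)\neq0$, this forces $d=1$. The factor is then defined by the single equation $\gamma(\lambda_1)\gamma^\sharp(\lambda_1)=-\Delta(\lambda_1)$. This equation reads $\sx\sy=\lambda_1-c$ in case (c) and $|z_0|^2=\pm\im(\lambda_1-c)$ in case (d). Substitution into $\delta\lambda_1\wedge\delta\ln\gamma(\lambda_1)$ gives the stated forms.
\QEDB

Case (a) with $d=1$ gives the discrete variables of \cite{Xia2024}. A simple bound state has one degree of freedom, with action $\im\lambda_1$ and angle $-\arg\gamma(\lambda_1)$.

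\begin{corollary}\label{cor:dyn}
Along a smooth solution in $\cM_n$, the variables $\rho$, $p_l$, $\varrho_l$, $\mathcal I_l$, $\sx\sy$ and $|z_0|$ are constant. The others obey $\dot z=-i\lambda^2z$ and
\begin{gather*}
\sum_l(\dot\varphi_l+i\dot q_l)\lambda^{l-1}\equiv\lambda^2,\qquad\sum_l\dot\theta_l(-i\lambda)^{l-1}\equiv\lambda^2\pmod{Q_c},\\
\dot\sx=-i\lambda_1^2\sx,\qquad\dot\sy=i\lambda_1^2\sy,\qquad\dot z_0=-i\lambda_1^2z_0.
\end{gather*}
These are Hamilton's equations for the function $H$ in (\ref{H}).
\end{corollary}
{\bf Proof} The equations restate (\ref{flow}). For the last claim, $\{H,z\}=-i\lambda^2z$. The discrete part of $H$ equals $-\frac i3\sum_j\lambda_j^3$ on $\cW_n$. At generic points (\ref{varpi}) gives $\{H,\lambda_j\}=0$ and $\{H,\gamma(\lambda_j)\}=-i\lambda_j^2\gamma(\lambda_j)$, and the claim follows by density.
\QEDB

{\bf Remark} Take $B=0$ and $n=2$ in case (c). On the branch $\sy=0$, $\sx\neq0$, the function $w=-P_-(\gamma/A)$ has a pole at $c$ only. The field is then a single moving soliton with no mirror partner. The same holds on the branch $\sx=0$, with $-\bar c$ in place of $c$. These are the absorbed and emitted solitons of \cite{CCD2022,CCRZ2022}. Since $\im c^2\neq0$, corollary \ref{cor:dyn} identifies them with the stable and unstable manifolds in $\cW_2$ of the equilibrium $\sx=\sy=0$.

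\begin{corollary}\label{cor:robin}
Consider the Robin condition $u_x+\beta u=0$ with $\beta>0$. For every $u\in\cX$, the function $A$ has a zero on the positive imaginary axis. The set $\cM_1$ is an open neighbourhood of $u=0$, and it is real-analytically symplectomorphic to the whole space $\cZ\times\C$, with
\[
\omega=\omega_\cZ+\im(\delta z_0\wedge\delta\bar z_0),\qquad H=\int_0^\infty\lambda^2|z|^2d\lambda-\frac13\big(\beta+|z_0|^2\big)^3.
\]
\end{corollary}
{\bf Proof} By (\ref{robin}), $K_{\pm\beta}(0)=\mp I$, so $A=\mp1$ at $\lambda=0$ for every $u$. The function $A$ is real on the imaginary axis and tends to $1$, which proves the first claim. By (\ref{trace}), its sign at $\lambda=0$ on $\cM_n$ is $(-1)^n$. Hence $K=K_\beta$ throughout $\cM_1$. For $u=0$ we have $A=(\lambda-i\beta)/(\lambda+i\beta)$, so this point lies in $\cM_1$.

A point of $\cW_1$ consists of $Q=\lambda-iy$ and a number $\gamma$ with $|\gamma|^2=(y-\beta)/(y+\beta)$. So the coordinate $z_0=\gamma\sqrt{y+\beta}$ of case (d) maps $\cW_1$ onto $\C$, with $y=\beta+|z_0|^2$. The rest follows from theorems \ref{thm:diffeo} and \ref{thm:main} and from (\ref{H}).
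\QEDB

\section{Concluding remarks}

The scattering data $(A,B,[\gamma])$ parametrize the whole phase space of the half-line problem, and they give symplectic coordinates wherever the action density is finite. The boundary enters the description only through $\Delta=\det K$.

Three questions are left open. At a real zero of $A$, theorem \ref{thm:bij} and proposition \ref{prop:time} apply and corollary \ref{cor:real} expresses the symplectic form, but we have not constructed canonical coordinates. When $\gamma$ and $\gamma^\sharp$ both vanish at a zero of $A$ that is a multiple zero of $\Delta$, theorems \ref{thm:diffeo} and \ref{thm:main} apply, but we have not given an explicit normal form. Finally, proposition \ref{prop:time} determines a smooth solution from its initial data, but we have not discussed which data generate one.

\begin{appendices}

\section{Proofs of lemmas \ref{lem:w} and \ref{lem:bulk}}

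{\bf Proof of lemma \ref{lem:w}.}
\emph{Step 1: construction of $w$.} Let $\psi\in e_2+\cA_+^2$ have unit length on $\R$ and no zeros in $\overline{\C_+}$. The Jost solution at $x=0$ has these properties, since it is a nontrivial solution of a linear differential equation. By (W2) there is $v\in(\C+\cA_+)^2$ with $\langle v,\psi\rangle=1$. Subtracting a constant multiple of $\psi$, we may assume $v\in e_1+\cA_+^2$. As $\langle\tilde\psi,\psi\rangle=1$, we have $v=\tilde\psi+\langle\tilde\psi,v\rangle\psi$. Hence
\[
w=P_-\langle\tilde\psi,v\rangle
\]
has the required property. If $w'$ is a second such function, then $w'-w=\langle\hat\psi,\hat\psi'\rangle\in\cA_+\cap\cA_-=\{0\}$. Near a given $\psi_0$ we can take $v=v_0/\langle v_0,\psi\rangle$. So $w$ is real-analytic in $\psi$, and hence in $u$.

Write $w=\int_0^\infty k(s)e^{-i\lambda s}ds$ with $k=k[u]\in\cX$. For small $u$ we take $v=e_1/a$ and obtain $w=P_-(\bar b/a)$. By (\ref{volterra}), the derivative of $u\mapsto k[u]$ at $u=0$ is the identity.

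\emph{Step 2: the Marchenko equations.} Let $T(x,\lambda)$ solve $T_x=UT$ with $T(0,\lambda)=I$. Iterating its Volterra equation shows that
\[
e^{i\lambda x/2}T\in\diag(1,e^{i\lambda x})+\cA_+^{2\times2}.
\]
Since $\hat\psi(x)=T\hat\psi(0)$, for every $x\geq0$ we have
\begin{equation}
e^{i\lambda x/2}\hat\psi=(\bar a,-\bar b)^\top+we^{i\lambda x}(b,a)^\top\in e_1+\cA_+^2.
\label{allx}
\end{equation}
Let $\sa(x,\cdot)$ and $\sfb(x,\cdot)$ be the kernels of $a-1$ and $b$. Put $k_x=k(x+\cdot)$ and
\[
(\sH_xh)(s)=\int_0^\infty k(x+s+s')h(s')\,ds'.
\]
This operator has norm at most $\|k\|_{L^1(x,\infty)}$ on $L^2(0,\infty)$. Its adjoint $\bar\sH_x$ is obtained by replacing $k$ with $\bar k$. Applying $P_-$ to (\ref{allx}) gives
\begin{equation}
\sa=-\bar\sH_x\bar\sfb,\qquad\bar\sfb=k_x+\sH_x\sa.
\label{marchenko}
\end{equation}
Since $1+\sH_x\bar\sH_x\geq1$, this system has exactly one solution in $L^2$ for every $k\in\cX$. At $x=0$ this proves the last assertion of the lemma.

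\emph{Step 3: the inverse map.} For any $k\in\cX$, let $\sa$ solve (\ref{marchenko}) and set
\begin{equation}
\mathcal U[k](x)=k(x)+\int_0^\infty k(x+s)\,\sa(x,s)\,ds.
\label{U}
\end{equation}
We claim that $\mathcal U:\cX\to\cX$ is real-analytic. Choose $x_0$ so that $\|k\|_{L^1(x_0,\infty)}<1/2$ throughout a bounded neighbourhood of the given $k$. Inversion is analytic in the algebra of norm-continuous operator functions on $[0,x_0]$. So the integral in (\ref{U}) is a real-analytic function of $k$ with values in $C[0,x_0]$.

For $x>x_0$ the Neumann series gives
\[
\mathcal U[k](x)=k(x)+\sum_{j\geq1}(-1)^j\int_{\R_+^{2j}}k(x+s_1)\bar k(x+s_1+s_2)\cdots\bar k(x+s_{2j-1}+s_{2j})k(x+s_{2j})\,ds.
\]
The $2j+1$ arguments in the $j$th term exceed $x_0$, and their alternating sum is $x$. Taking the first $2j$ of them as new variables has Jacobian one. The term is therefore bounded by a convolution of $2j+1$ copies of $|k|1_{(x_0,\infty)}$ or its reflection. By Young's inequality its norm in $L^1\cap L^2(x_0,\infty)$ is at most $4^{-j}\|k\|_\cX$. The same bound holds when $k$ and $\bar k$ are treated as independent variables, and this proves the claim.

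\emph{Step 4: conclusion.} For continuous $u$ of compact support, the iteration of (\ref{volterra}) shows that $\sa$ and $\sfb$ are continuous and that $\sfb(x,0)=\bar u(x)$. The second equation in (\ref{marchenko}) then shows that $k$ is continuous, and at $s=0$ it reads $\mathcal U[k[u]]=u$. By continuity this holds on all of $\cX$.

By step 1 and the inverse function theorem, the range of $u\mapsto k[u]$ contains a neighbourhood of $0$. So $k[\mathcal U[k]]=k$ for small $k$. Both sides are real-analytic on the connected space $\cX$, and hence they agree everywhere.
\QEDB

\noindent{\bf Proof of lemma \ref{lem:bulk}.}
Both sides of (\ref{bulk}) are continuous. By lemma \ref{lem:w} we may therefore assume that $k$ and its variations lie in $C_c^\infty(0,\infty)$. Then $\delta w\in L^1(\R)$.

Fix $x\geq0$ and let $M=(\hat\psi,\psi)=FL$ at that point. By (\ref{allx}), $Me^{i\lambda x\sigma_3/2}\in I+\cA_+^{2\times2}$. So $R=\delta M\,M^{-1}$ has entries in $\cA_+$, and $R_{12}-\delta b$ is a sum of products of two elements of $\cA_+$. The kernel of such a product is continuous and vanishes at $s=0$. By (\ref{marchenko}) and (\ref{U}), the kernel of $R_{12}$ thus tends to $\delta\bar u(x)$ as $s\downarrow0$.

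On the other hand,
\[
R=\delta F\,F^{-1}+\delta w\begin{pmatrix}\psi_1\psi_2&-\psi_1^2\\\psi_2^2&-\psi_1\psi_2\end{pmatrix},
\]
and $\delta F\,F^{-1}$ is anti-Hermitian. Hence $R_{21}+\overline{R_{12}}=\psi_2^2\delta w-\overline{\psi_1^2\delta w}$. The right side is integrable, so its kernel is continuous. For $s<0$ only $\overline{R_{12}}$ contributes to the kernel of the left side. Letting $s\uparrow0$ gives
\begin{equation}
\delta u(x)=\frac1{2\pi}\int_\R\big(\psi_2^2\,\delta w-\overline{\psi_1^2\,\delta w}\big)\,d\lambda.
\label{du}
\end{equation}

Finally, $\partial_x\langle\psi,\delta\psi\rangle=\langle\psi,\delta U\psi\rangle=\psi_1^2\delta u+\psi_2^2\delta\bar u$, and $\langle\psi,\delta\psi\rangle\to0$ as $x\to\infty$. Fubini's theorem and (\ref{du}) give
\begin{align*}
\im\int_\R\langle\psi,\delta\psi\rangle|_{x=0}\wedge\delta w\,d\lambda
&=-\im\int_0^\infty\delta\bar u\wedge\int_\R\big(\psi_2^2\,\delta w-\overline{\psi_1^2\,\delta w}\big)\,d\lambda\,dx\\
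&=-2\pi\int_0^\infty\im(\delta\bar u\wedge\delta u)\,dx=2\pi\omega_\cX.
\end{align*}
\QEDB

\section{Proofs of lemma \ref{lem:V} and proposition \ref{prop:O}}

{\bf Proof of lemma \ref{lem:V}.}
The set $\cV_n(D)$ is open in the zero set of the holomorphic map that sends $(Q,X,Y)$ to the remainder of $XY+D$ modulo $Q$. Identify polynomials of degree less than $n$ with $\C[\lambda]/(Q)$. At a point of $\cV_n(D)$ the differential of this map is
\begin{equation}
(\delta Q,\delta X,\delta Y)\mapsto Y\delta X+X\delta Y-Z\delta Q\bmod Q.
\label{tangent}
\end{equation}
The ring $\C[\lambda]/(Q)$ is a direct sum of local rings, one for each distinct zero of $Q$. In each of them one of $X,Y,Z$ is a unit. So (\ref{tangent}) is onto, and $\cV_n(D)$ is a manifold of dimension $2n$ whose tangent space is the kernel of (\ref{tangent}).

Taking the wedge product of the tangent relation with $\delta Q$, $\delta X$ or $\delta Y$ shows that the forms (\ref{tau}) agree modulo $Q$ wherever they are defined. Thus $\varpi$ is well defined. It is holomorphic because it is locally a sum of contour integrals.

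The tangent space splits $\varpi$-orthogonally according to the zeros of $Q$. On each summand, the two differentials in the numerator of $\tau$ are free and determine the third. The pairing $(g,h)\mapsto\Res(gh/Q)$ is nondegenerate on each local ring, so $\varpi$ is nondegenerate.

Let $D(c)=0$, and suppose that $Q(c)=0$ on a nonempty open subset of $\cV_n(D)$. At each point of this subset, the values at $c$ of the tangent vectors fill the plane
\[
Y(c)\delta X(c)+X(c)\delta Y(c)=Z(c)\delta Q(c).
\]
Since $\delta Q(c)=0$, this forces $X(c)=Y(c)=0$ on the whole subset. But then $\delta X(c)=\delta Y(c)=0$ too, which is a contradiction. So $Q$ and $D$ have no common zero on a dense open set. There $X$ is invertible modulo $Q$ and $(Q,X)$ are free coordinates. Hence generic points are dense.

At a generic point, (\ref{varpi}) follows from $(\delta Q)(\lambda_j)=-Q'(\lambda_j)\delta\lambda_j$. It shows that $\varpi$ is closed.
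\QEDB

\noindent{\bf Proof of proposition \ref{prop:O}.}
We combine Sklyanin's separated variables \cite{Sklyanin1995} with reduction by a Poisson involution (cf. \cite{Xu2003,Schrader2016}). Write $\cV=\cV_m(\varepsilon ff^*)$. The formula
\begin{equation}
\{\cK_1(\lambda),\cK_2(\mu)\}_0=[r(\lambda-\mu),\cK_1(\lambda)\cK_2(\mu)]
\label{skl}
\end{equation}
defines a bivector on the polynomial matrices with leading term $\lambda^m\diag(1,\varepsilon)$. The determinant is a Casimir function, so the bivector is tangent to $\cV$. Among its components are
\[
\{Q(\lambda),Q(\mu)\}_0=\{X(\lambda),X(\mu)\}_0=0,\qquad\{Q(\lambda),X(\mu)\}_0=\frac{X(\lambda)Q(\mu)-Q(\lambda)X(\mu)}{\lambda-\mu}.
\]
At a generic point these give $\{\lambda_j,X(\lambda_l)\}_0=\delta_{jl}X(\lambda_j)$, and the other brackets of the coordinates vanish. By lemma \ref{lem:V}, (\ref{skl}) is the Poisson bracket of $\varpi$ on all of $\cV$.

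The matrix $\iota\cK(\lambda)$ is a fixed scalar multiple of $\cK(-\lambda)^{-1}$. Inversion and $\lambda\mapsto-\lambda$ each change the sign of (\ref{skl}), so $\iota$ preserves $\varpi$. The permutation operator is real and commutes with $J\otimes J$, so the antiholomorphic involution $\jmath$ takes $\varpi$ to $\bar\varpi$. Hence the fixed set $\cV^\iota$ is a complex symplectic submanifold. The set $\cO$ is the fixed set of $\jmath$ in $\cV^\iota$, and $\varpi$ is real and symplectic on it.

Along $\cV^\iota$, the two eigenspaces of the differential of $\iota$ are $\varpi$-orthogonal. The bracket of $\frac12\varpi$ on $\cV^\iota$ is therefore $\{g,h\}_0+\{g,h\circ\iota\}_0$. By (\ref{skl}), on $\cV^\iota$ we have
\[
\{\cK_1(\lambda),(\iota\cK)_2(\mu)\}_0=\cK_1(\lambda)r(\lambda+\mu)\cK_2(\mu)-\cK_2(\mu)r(\lambda+\mu)\cK_1(\lambda).
\]
Adding this to (\ref{skl}), dividing by $f(\lambda)f(\mu)$ and restricting to $\cO$ gives (\ref{refl}).
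\QEDB

\end{appendices}

{\small
\begin{thebibliography}{99}

\bibitem{Sklyanin1987} E. K. Sklyanin, Boundary conditions for integrable equations, Funct. Anal. Appl. 21 (1987) 164--166.

\bibitem{ACC2018} J. Avan, V. Caudrelier and N. Cramp\'{e}, From Hamiltonian to zero curvature formulation for classical integrable boundary conditions, J. Phys. A 51 (2018) 30LT01.

\bibitem{BT1991} R. F. Bikbaev and V. O. Tarasov, Initial-boundary value problem for the nonlinear Schr\"{o}dinger equation, J. Phys. A 24 (1991) 2507.

\bibitem{DP2011} P. Deift and J. Park, Long-time asymptotics for solutions of the NLS equation with a delta potential and even initial data, arXiv:1006.4909.

\bibitem{BB2012} G. Biondini and A. Bui, On the nonlinear Schr\"{o}dinger equation on the half line with homogeneous Robin boundary conditions, Stud. Appl. Math. 129 (2012) 249.

\bibitem{LL2021} J. M. Lee and J. Lenells, The Robin problem for the nonlinear Schr\"{o}dinger equation on the half-line, arXiv:2111.02629.

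\bibitem{Zhang2021} C. Zhang, On an inverse scattering transform for the nonlinear Schr\"{o}dinger equation on the half-line, arXiv:2106.02336.

\bibitem{CCRZ2022} V. Caudrelier, N. Cramp\'{e}, E. Ragoucy and C. Zhang, Nonlinear Schr\"{o}dinger equation on the half-line without a conserved number of solitons, arXiv:2206.13978.

\bibitem{ACK2026} D. C. Antonopoulou, A. Chatziafratis and S. Kamvissis, Near integrability and long time asymptotics for the focusing NLS non-homogeneous Robin problem, arXiv:2612.50761.

\bibitem{CCD2022} V. Caudrelier, N. Cramp\'{e} and C. M. Dibaya, Nonlinear mirror image method for nonlinear Schr\"{o}dinger equation: absorption/emission of one soliton by a boundary, Stud. Appl. Math. 148 (2022) 715.

\bibitem{ZM1974} V. E. Zakharov and S. V. Manakov, On the complete integrability of a nonlinear Schr\"{o}dinger equation, Theor. Math. Phys. 19 (1974) 551--559.

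\bibitem{FT} L. D. Faddeev and L. A. Takhtajan, Hamiltonian Methods in the Theory of Solitons, Springer, Berlin, 2007.

\bibitem{Xia2024} B. Xia, Action-angle variables for the nonlinear Schr\"{o}dinger equation on the half-line, arXiv:2407.06916.

\bibitem{Zhou1989} X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, Comm. Pure Appl. Math. 42 (1989) 895--938.

\bibitem{Zhou1998} X. Zhou, $L^2$-Sobolev space bijectivity of the scattering and inverse scattering transforms, Comm. Pure Appl. Math. 51 (1998) 697--731.

\bibitem{KT2020} H. Koch and D. Tataru, Multisolitons for the cubic NLS in 1-d and their stability, arXiv:2008.13352.

\bibitem{AH1988} M. F. Atiyah and N. J. Hitchin, The Geometry and Dynamics of Magnetic Monopoles, Princeton University Press, 1988.

\bibitem{Bielawski2015} R. Bielawski, Slices to sums of adjoint orbits, the Atiyah-Hitchin manifold, and Hilbert schemes of points, arXiv:1509.07764.

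\bibitem{KP1998} I. M. Krichever and D. H. Phong, Symplectic forms in the theory of solitons, Surv. Differ. Geom. 4 (1998) 239--313.

\bibitem{GRS} I. M. Gelfand, D. A. Raikov and G. E. Shilov, Commutative Normed Rings, Chelsea, New York, 1964.

\bibitem{DvdM2014} F. Demontis and C. van der Mee, Characterization of scattering data for the AKNS system, Acta Appl. Math. 131 (2014) 29--47.

\bibitem{Kaup1976} D. J. Kaup, Closure of the squared Zakharov-Shabat eigenstates, J. Math. Anal. Appl. 54 (1976) 849--864.

\bibitem{Zambon2014} C. Zambon, The classical nonlinear Schr\"{o}dinger model with a new integrable boundary, J. High Energy Phys. 08 (2014) 036.

\bibitem{Sklyanin1995} E. K. Sklyanin, Separation of variables: new trends, Prog. Theor. Phys. Suppl. 118 (1995) 35--60.

\bibitem{Xu2003} P. Xu, Dirac submanifolds and Poisson involutions, Ann. Sci. \'{E}cole Norm. Sup. 36 (2003) 403--430.

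\bibitem{Schrader2016} G. Schrader, Integrable systems from the classical reflection equation, Int. Math. Res. Not. (2016), no. 1, 1--23.

\end{thebibliography}
}
\end{document}
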